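\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tab}{\operatorname{Tab}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\is}{\operatorname{is}}
\newcommand{\ds}{\operatorname{ds}}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf{1}}

\title{Monotonicity of Jack and Macdonald measures in the dominance order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the Jack deformation of a random standard Young tableau of any given shape increases
stochastically, in the dominance order, with the Jack parameter $\theta$. The same follows for the
Jack--Plancherel measure and for all Jack--Thoma measures. For the Macdonald growth process we prove
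monotonicity in each of the parameters $q$ and $t$. In both settings the tableaux for all parameter values are
monotone functions of one family of independent random variables, so they also satisfy the FKG inequality.
As applications we compare, for every size, random permutations with random involutions, and Jordan types of
random triangular matrices with Robinson--Schensted shapes.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}\label{ss:def}
Let $\Y_n$ be the set of partitions of $n$. We write $\la'$ for the conjugate of $\la$, we write $\la\pm e_r$ for
the result of adding or removing a box in row $r$, and we set $s_k(\la):=\la_1+\cdots+\la_k$.
The {\it dominance order} on $\Y_n$ is defined by: $\la\succeq\mu$ if $s_k(\la)\ge s_k(\mu)$ for all $k$.
A standard tableau with $n$ boxes is a chain $T=(\la^0\subset\la^1\subset\cdots\subset\la^n)$ with $\la^j\in\Y_j$.
The set $\Tab_n$ of these chains is ordered by requiring dominance at every level $j$.
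Throughout, `increasing' and `decreasing' are meant in the weak sense.

We study two classical families of probability measures on $\Tab_n$.

Let $P_\la(\,\cdot\,;\theta)$, $\theta>0$, be the monic Jack functions; $1/\theta$ is the parameter $\alpha$ of
\cite{Macdonald}. The Pieri rule $p_1P_\mu=\sum_\la\kappa_\theta(\mu,\la)P_\la$ assigns to $T$ the positive weight
$\kappa_\theta(T):=\prod_j\kappa_\theta(\la^{j-1},\la^j)$. Let $\dim_\theta\la$ be the total weight of the tableaux of
shape $\la$. The {\it Jack measure} on these tableaux is
$$\J_{\la,\theta}(T):=\kappa_\theta(T)/\dim_\theta\la .$$
For $\theta=1$ it is the uniform measure. For large $\la$ the law of a fixed level approaches a {\it Jack--Thoma
measure}, see \S\ref{s:appl}. The best known of these is the Jack--Plancherel measure, a discrete counterpart of the
$\beta$--ensembles with $\beta=2\theta$.

Next, let $P_\la(\,\cdot\,;q,t)$ be the Macdonald functions, with $0\le q<1$ and $0<t<1$, and define
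$\kappa_{q,t}$ in the same way. Put $\rho_t:=(1-t)\cdot(1,t,t^2,\ldots)$, so that $p_1(\rho_t)=1$. The
{\it Macdonald growth process}, cf. \cite{Fulman}, is the measure
$$\M_{n,q,t}(T):=\kappa_{q,t}(T)\cdot P_{\la^n}(\rho_t;q,t).$$
For $q=0$ it describes Jordan types of random triangular matrices over a finite field, and for $q=t$ it describes
Robinson--Schensted shapes of permutations weighted by the major index.

We consider two questions about these measures.

\vspace{2mm}

\noindent {\bf (A)} \ {\it Monotonicity}: are they stochastically ordered by their parameters?\\
{\bf (B)} \ {\it Association}: does $\E(fg)\ge\E f\cdot\E g$ hold for all increasing functions $f$ and $g$?

\vspace{2mm}

The theorems of Holley and of Fortuin--Kasteleyn--Ginibre require a distributive lattice, and $\Y_n$ is not
distributive for $n\ge7$. The closest earlier results that we know are these:

\vspace{2mm}

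\cite{BG} proved that for $\theta=1$ the law of each level of the tableau increases with the shape $\la$,

\cite{OW} proved that the Robinson--Schensted shape of a random word increases with the distribution of the letters,
ordered by majorization,

\cite{KN} proved association for symmetric functions of a uniform random composition, and asked in general on which
posets the uniform measure is associated,

\cite{JLL} proved association for uniform permutations in the strong Bruhat order,

\cite{Bjorner} proved FKG inequalities for Plancherel--type weights when diagrams are ordered by inclusion.

\vspace{2mm}

None of them varies the deformation parameter. For continuous $\beta$--ensembles, comparisons of the rescaled
largest eigenvalue at different values of $\beta$ are given in \cite{Baslingker}.

\subsection{} We answer both questions affirmatively. Our results are as follows.

\vspace{2mm}

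\noindent {\bf I.} \ The measure $\J_{\la,\theta}$ increases stochastically with $\theta$ and with $\la$.\\
{\bf II.} \ The measure $\M_{n,q,t}$ increases stochastically with $q$ and decreases with $t$.\\
{\bf III.} \ All the measures $\J_{\la,\theta}$ and $\M_{n,q,t}$ are associated. In particular, so is the uniform measure
on the standard tableaux of any given shape.\\
{\bf IV.} \ Every Jack--Thoma measure increases with $\theta$. In terms of symmetric polynomials, put
$C_\la:=\dim_\theta\la\cdot P_\la$, so that $\sum_{\la\in\Y_n}C_\la=p_1^n$. Then for every upward closed set $X\subset\Y_n$
and all $x_1,\ldots,x_d\ge0$ the sum
$$\sum_{\la\in X}C_\la(x_1,\ldots,x_d;\theta)$$
is increasing in $\theta$ and Schur--convex in $x$.\\
{\bf V.} \ For every $n$, monotone subsequences of a random permutation of $n$ letters are stochastically
compared with those of a random fixed--point--free involution of $2n$ letters. There is a similar comparison between
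Jordan types and Robinson--Schensted shapes.

\vspace{2mm}

We add three remarks on the scope of these statements.

\noindent$\bullet$ Statements {\bf I--III} come from one coupling of all the measures in each family, see
Theorem \ref{th:main}. Hence they concern entire tableaux, and all parameter values simultaneously.

\noindent$\bullet$ We have not seen {\bf (A)} stated in print as a conjecture. Statement {\bf III} provides a new family
of posets for the question of \cite{KN}; it does not classify such posets.

\noindent$\bullet$ The Hall--Littlewood conjectures of \cite{BG} concern the {\it removal} of a box. For the Macdonald
measures we treat only the {\it addition} of a box, and we make no claim about those conjectures.

\subsection{}\label{ss:row}
Read backwards, a tableau with law $\J_{\la,\theta}$ is a Markov chain. Read forwards, so is a tableau with law
$\M_{n,q,t}$. The probabilities of the steps $\la\to\la-e_r$ and $\la\to\la+e_r$ are, respectively,
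$$d_r(\la;\theta):=\kappa_\theta(\la-e_r,\la)\,\frac{\dim_\theta(\la-e_r)}{\dim_\theta\la},$$
$$u_r(\la;q,t):=\kappa_{q,t}(\la,\la+e_r)\,\frac{P_{\la+e_r}(\rho_t;q,t)}{P_\la(\rho_t;q,t)}.$$
They are zero when $\la\mp e_r$ is not a partition. Set $D_k:=d_1+\cdots+d_k$ and $U_k:=u_1+\cdots+u_k$.
Everything will follow from the next statement.

\vspace{2mm}

\noindent{\bf Row Inequality.} {\it Let $\la\succeq\mu$ in $\Y_n$, and let $k$ satisfy $s_k(\la)=s_k(\mu)$. Then}
\begin{align}
D_k(\la;\theta)&\le D_k(\mu;\tilde\theta) &&\text{\it if } \theta\ge\tilde\theta,\label{eq:rowD}\\
U_k(\la;q,t)&\ge U_k(\mu;\tilde q,\tilde t) &&\text{\it if } q\ge\tilde q \text{ \it and } t\le\tilde t.\label{eq:rowU}
\end{align}

The dependence on the shape is handled as in \cite{BG}, where $\theta=1$. The new point is the dependence on the
parameters. We write $D_k$ and $U_k$ as pairings between two positive measures, one attached to each side of the cut
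below row $k$, and then vary the parameters on one side at a time.

\section{The $D_k$ and $U_k$ formulae}

We use two known product formulae. For $\la\in\Y_n$ put $\ell_i:=\la_i+\theta(n-i)$, $1\le i\le n$. By
\cite{Kerov}, see also \cite{Lassalle},
\begin{equation}\label{eq:d}
d_r(\la;\theta)=\frac{\ell_r}{n}\prod_{i\le n,\ i\ne r}\Big(1-\frac{\theta}{\ell_r-\ell_i}\Big).
\end{equation}
For $q>0$ put $W_i:=q^{-\la_i}t^{i-1}$, $i\ge1$. The Pieri rule for the normalized polynomials
$P_\la/P_\la(1,t,\ldots,t^{N-1})$, see \cite[VI.6]{Macdonald}, gives for $N\to\infty$
\begin{equation}\label{eq:u}
u_r(\la;q,t)=(1-t)\prod_{i\ge1,\ i\ne r}\frac{W_r-tW_i}{W_r-W_i}.
\end{equation}
Since $\ell_i-\ell_{i+1}\ge\theta$ and $W_{i+1}\le tW_i$, every factor in (\ref{eq:d}) and (\ref{eq:u}) is non-negative.
The function $u_r$ is continuous at $q=0$. Hence in this section, and in the proof of (\ref{eq:rowU}), we may assume $q>0$.

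Fix $k\ge1$ with $\la_k>\la_{k+1}$, and an integer $m\ge1$ with $\la_{k+1}\le m\le\la_k$. The diagram $\la$ consists of a
$k\times m$ rectangle, of the rows to its right, and of the columns below it. The lengths of these rows and columns are
$$a_r:=\la_{k+1-r}-m\quad(1\le r\le k),\qquad b_s:=\la'_{m+1-s}-k\quad(1\le s\le m).$$
Both sequences are increasing. Put $c_0:=0$ and $c_j:=m-\la_{k+j}$ for $j\ge1$. Then
\begin{equation}\label{eq:bc}
b_s=j\quad\Longleftrightarrow\quad c_j<s\le c_{j+1}.
\end{equation}

\begin{Proposition}\label{pr:form}
(1) Assume $m=\la_{k+1}\ge1$. Set $y_r:=a_r+(r-1)\theta$, \ $x_s:=\theta b_s+s-1$ and
$$A(z):=\prod_{r=1}^k\Big(1-\frac{\theta}{z-y_r}\Big),\qquad B(z):=\prod_{s=1}^m\Big(1+\frac1{z+x_s}\Big).$$
Then $x_s,y_r>0$, and there are $g_r,h_s\ge0$ with $\sum g_r=k$ and $\sum h_s=m$ such that
\begin{equation}\label{eq:pf1}
A(z)=1-\theta\sum_r\frac{g_r}{z-y_r},\qquad B(z)=1+\sum_s\frac{h_s}{z+x_s}.
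\end{equation}
Moreover,
\begin{equation}\label{eq:D}
n\cdot D_k(\la;\theta)=\sum_ra_r+\sum_{r,s}g_rh_s\,\frac{y_r}{y_r+x_s}.
\end{equation}

(2) Assume $m=\la_k$. Set $y_r:=q^{-a_r}t^{-r}$, \ $x_s:=q^st^{b_s}$ and
$$A(z):=\prod_{r=1}^k\frac{z-ty_r}{z-y_r},\qquad B(z):=\prod_{s=1}^m\frac{z-x_s/q}{z-x_s}.$$
Then $0<x_s<1<y_r$, and there are $g_r,h_s\ge0$ with $\sum g_r=\sum h_s=1$ such that
\begin{equation}\label{eq:pf2}
\frac{A(z)}{z-1}=\sum_r\frac{g_r}{z-y_r},\qquad \frac{B(z)}{z-1}=\sum_s\frac{h_s}{z-x_s}.
\end{equation}
Moreover,
\begin{equation}\label{eq:U}
U_k(\la;q,t)=\sum_{r,s}g_rh_s\,\frac{y_r-1}{y_r-x_s}.
\end{equation}
\end{Proposition}

The encoding of transition probabilities by residues, used below, is Kerov's \cite{Kerov}.

\begin{proof}
{\bf (1)} Here $a_1,b_1\ge1$, so $x_s,y_r>0$. Also $y_{r+1}-y_r\ge\theta$ and $x_{s+1}-x_s\ge1$. Therefore (\ref{eq:pf1}) holds with
$$g_r=\prod_{i\ne r}\Big(1-\frac\theta{y_r-y_i}\Big)\ge0,\qquad h_s=\prod_{i\ne s}\Big(1+\frac1{x_i-x_s}\Big)\ge0.$$
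Expand (\ref{eq:pf1}) at infinity. The coefficients of $z^{-1}$ give $\sum g_r=k$ and $\sum h_s=m$. The coefficient of $z^{-2}$ in $A$ gives
\begin{equation}\label{eq:mom}
\sum_rg_ry_r=\sum_ry_r-\theta\binom k2=\sum_ra_r.
\end{equation}

Consider
$$F(w):=(w+\theta)\prod_{i=1}^n\frac{w-\ell_i}{w-\ell_i+\theta}.$$
Formula (\ref{eq:d}) says that $n\,d_i=-\theta^{-1}\Res_{w=\ell_i-\theta}F$. Substitute $w=z+\ell_{k+1}$.
The factors with $i\le k$ then form $A(z)$, and the row $i=k+1-r$ corresponds to the point $z=y_r$.
Since $c_1=0$ and $c_{n-k+1}=m$, the remaining factors give
$$\big(z+m+(n-k)\theta\big)\prod_{j=1}^{n-k}\frac{z+c_j+(j-1)\theta}{z+c_j+j\theta}
=z\prod_{j=1}^{n-k}\frac{z+c_{j+1}+j\theta}{z+c_j+j\theta}=zB(z).$$
For the last equality, group the factors of $B$ according to (\ref{eq:bc}); each group telescopes.
Thus $F=zA(z)B(z)$, and $nD_k=\sum_rg_ry_rB(y_r)$. Now (\ref{eq:pf1}) and (\ref{eq:mom}) give (\ref{eq:D}).

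\vspace{2mm}

\noindent{\bf (2)} Here $a_1=b_1=0$. Hence $ty_1=x_1/q=1$ and $A(1)=B(1)=0$. The functions $A/(z-1)$ and $B/(z-1)$ have at most
simple poles, at the $y_r$ and at the $x_s$ respectively, and both behave as $1/z$ at infinity. This gives
(\ref{eq:pf2}) with $\sum g_r=\sum h_s=1$ and
$$g_r=\frac{(1-t)y_r}{y_r-1}\prod_{i\ne r}\frac{y_r-ty_i}{y_r-y_i},\qquad
h_s=\frac{(q^{-1}-1)x_s}{1-x_s}\prod_{i\ne s}\frac{x_s-x_i/q}{x_s-x_i}.$$
All these factors are non-negative, because $y_r\le ty_{r+1}$ and $x_{s+1}\le qx_s$.

Put $w_i:=W_i/(tW_k)$ and
$$G(z):=\frac1z\prod_{i\ge1}\frac{z-tw_i}{z-w_i}.$$
Formula (\ref{eq:u}) says that $u_i=\Res_{z=w_i}G$. We have $w_{k+1-r}=y_r$, so the factors with $i\le k$ form $A(z)$.
Further, $w_{k+j}=q^{c_j}t^{j-1}$, and $c_j=m$ for large $j$. Therefore, again by (\ref{eq:bc}),
$$\frac1z\prod_{j\ge1}\frac{z-q^{c_j}t^j}{z-q^{c_j}t^{j-1}}
=\frac1{z-1}\prod_{j\ge0}\frac{z-q^{c_j}t^j}{z-q^{c_{j+1}}t^j}=\frac{B(z)}{z-1}.$$
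Thus $G=A(z)B(z)/(z-1)$, and $U_k=\sum_rg_rB(y_r)$. By (\ref{eq:pf2}) this is (\ref{eq:U}).
\end{proof}

For instance, $D_1((2,1);\theta)=\frac13\big(1+\frac1{1+\theta}\big)$ and $U_1((1);q,t)=\frac{1-t}{1-qt}$.

\section{The monotone couplings}

In this section we derive {\bf I--III} from the Row Inequality, whose proof is postponed to \S\ref{s:proof}.
Let $\xi=(\xi_1,\ldots,\xi_n)$ be uniformly distributed on $(0,1)^n$.

\begin{Theorem}\label{th:main}
There are measurable maps $\Psi(\la,\theta,\xi)$ and $\Phi(q,t,\xi)$, with values in $\Tab_n$, such that:

(1) for all $\la\in\Y_n$ and $\theta>0$ the law of $\Psi(\la,\theta,\xi)$ is $\J_{\la,\theta}$, and $\Psi$ is increasing in $\la$,
in $\theta$ and in each $\xi_j$;

(2) for all $0\le q<1$ and $0<t<1$ the law of $\Phi(q,t,\xi)$ is $\M_{n,q,t}$, and $\Phi$ is increasing in $q$ and in each $\xi_j$,
and decreasing in $t$.
\end{Theorem}

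\begin{proof}
{\bf (1)} For a non-empty partition $\la$ and $\eta\in(0,1)$, let $r$ be the index with
$D_{r-1}(\la;\theta)<\eta\le D_r(\la;\theta)$, and put $R(\la,\theta,\eta):=\la-e_r$. This is a partition, since $d_r>0$.
If $\eta$ is uniform, then row $r$ is chosen with probability $d_r$. For every $k$,
\begin{equation}\label{eq:sk}
s_k\big(R(\la,\theta,\eta)\big)=s_k(\la)-\one\{\eta\le D_k(\la;\theta)\}.
\end{equation}

We claim that $R$ is increasing in its three arguments. Let $\la\succeq\mu$, $\theta\ge\tilde\theta$ and $\eta\ge\tilde\eta$, and fix $k$.
If $s_k(\la)>s_k(\mu)$, then
$$s_k(R(\la,\theta,\eta))\ge s_k(\la)-1\ge s_k(\mu)\ge s_k(R(\mu,\tilde\theta,\tilde\eta)).$$
If $s_k(\la)=s_k(\mu)$, then by (\ref{eq:rowD}) the condition $\eta\le D_k(\la;\theta)$ implies
$\tilde\eta\le D_k(\mu;\tilde\theta)$, and (\ref{eq:sk}) gives the same conclusion. This proves the claim.

Define $\Psi$ by $\la^n:=\la$ and $\la^{j-1}:=R(\la^j,\theta,\xi_j)$. It has the required law, and it is monotone by
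descending induction on $j$.

\vspace{2mm}

\noindent{\bf (2)} Put $S(\la,q,t,\eta):=\la+e_r$, where $U_{r-1}(\la;q,t)<1-\eta\le U_r(\la;q,t)$. Then
$$s_k\big(S(\la,q,t,\eta)\big)=s_k(\la)+\one\{1-\eta\le U_k(\la;q,t)\}.$$
The same two cases, now with (\ref{eq:rowU}), show that $S$ is increasing in $\la,q,\eta$ and decreasing in $t$.
Define $\Phi$ by $\la^0:=\varnothing$ and $\la^j:=S(\la^{j-1},q,t,\xi_j)$.
\end{proof}

\begin{Corollary}\label{cor:main}
Let $f,g:\Tab_n\to\mathbb R$ be increasing.

(a) The mean of $f$ under $\J_{\la,\theta}$ is increasing in $\la$ and in $\theta$.

(b) The mean of $f$ under $\M_{n,q,t}$ is increasing in $q$ and decreasing in $t$.

(c) Under each of these measures $\E(fg)\ge\E f\cdot\E g$.
\end{Corollary}

\begin{proof}
Compose $f$ and $g$ with $\Psi$ or with $\Phi$, and call the results $\hat f$ and $\hat g$. Parts (a) and (b) are immediate.
Part (c) is Harris' inequality \cite{Harris} for the increasing functions $\hat f,\hat g$ of $\xi$. We recall the argument.
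Chebyshev's sum inequality in the last variable gives
$$\int_0^1\hat f\hat g\,d\xi_n\ge\int_0^1\hat f\,d\xi_n\cdot\int_0^1\hat g\,d\xi_n.$$
Both factors on the right are increasing in $\xi_1,\ldots,\xi_{n-1}$, and one concludes by induction.
\end{proof}

\section{Proof of the Row Inequality}\label{s:proof}

We change the shape and the parameters separately.

\begin{Theorem}\label{th:row}
(a) The inequalities (\ref{eq:rowD}) and (\ref{eq:rowU}) hold if the parameters on the two sides agree.

(b) For all $\la$ and $k$, the function $D_k(\la;\theta)$ is decreasing in $\theta$.

(c) For all $\la$ and $k$, the function $U_k(\la;q,t)$ is increasing in $q$ and decreasing in $t$.
\end{Theorem}

Together, the three parts give the Row Inequality.

\begin{proof}
{\bf (a)} \ {\bf Step 1.} One can pass from $\mu$ to $\la$ through partitions, by moves
$$\nu\mapsto\nu+e_i-e_j,\qquad i<j,$$
see \cite[I.(1.16)]{Macdonald}. Such a move raises $s_k$ if $i\le k<j$, and preserves it otherwise.
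As $s_k(\la)=s_k(\mu)$, each move used has $k<i$ or $j\le k$. Since $\sum_rd_r=\sum_ru_r=1$, it suffices to prove the following for one move:
$$\begin{array}{ll}
\text{if } r<i, & \text{then $d_r$ decreases and $u_r$ increases;}\\
\text{if } r>j, & \text{then $d_r$ increases and $u_r$ decreases.}
\end{array}$$
Indeed, for $k<i$ we sum the first line over $r\le k$, and for $j\le k$ we sum the second line over $r>k$.
For these $r$ only the factors of index $i$ and $j$ in (\ref{eq:d}) and (\ref{eq:u}) change, and the other factors are non-negative.

{\bf Step 2.} Consider (\ref{eq:d}). Put $v:=|\ell_r-\ell_i|$ and $w:=|\ell_r-\ell_j|$. The product of the two factors is
$$1-\frac{\theta(v+w-\theta)}{vw}\quad\text{if } r<i,\qquad\quad 1+\frac{\theta(v+w+\theta)}{vw}\quad\text{if } r>j.$$
Before and after the move we have $v,w\ge\theta$. The move lowers the smaller of $v,w$ by one and raises the larger by one.
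So $v+w$ is unchanged and $vw$ decreases. This gives the assertion on $d_r$.

{\bf Step 3.} In (\ref{eq:u}) the product of the two factors is
$$t+\frac{(1-t)(W_r^2-tW_iW_j)}{(W_r-W_i)(W_r-W_j)}.$$
The move replaces $(W_i,W_j)$ by $(W_i/q,\,qW_j)$. It preserves $W_iW_j$, and it increases $W_i+W_j$ because $W_i>W_j$.
Hence the numerator is unchanged, while the denominator decreases and stays positive.
If $r<i$, the numerator is positive. If $r>j$, it is negative, since $W_r^2\le t^2W_j^2<tW_iW_j$.
This gives the assertion on $u_r$.

\vspace{2mm}

\noindent{\bf (b)} \ If $\la_{k+1}=0$, then $D_k=1$. If $\la_k=\la_{k+1}$, then $D_k=D_{k-1}$; also $D_0=0$.
So we may assume $\la_k>\la_{k+1}\ge1$ and use Proposition \ref{pr:form}(1).

Let $H(\sigma,\tau)$ be the double sum in (\ref{eq:D}), where $y_r,g_r,A$ are formed with $\theta=\sigma$, and
$x_s,h_s,B$ are formed with $\theta=\tau$. Then $nD_k=\sum a_r+H(\theta,\theta)$. We show that $H$ is decreasing in each variable.
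By (\ref{eq:pf1}),
\begin{equation}\label{eq:H}
H(\sigma,\tau)=\sum_rg_ry_r\big(B(y_r)-1\big)=km-\sum_sh_sx_s\,\frac{A(-x_s)-1}{\sigma}.
\end{equation}

{\bf Step 1.} Fix $\sigma$. For $y>0$ the product
$$B(y)=\prod_{s=1}^m\Big(1+\frac1{y+s-1+\tau b_s}\Big)$$
is decreasing in $\tau$. By the first expression in (\ref{eq:H}), so is $H$.

{\bf Step 2.} Fix $\tau$. For $x>0$ we have $A(-x)=\prod_r\big(1+\frac\sigma{x+y_r}\big)$. Writing $A(-x)-1$ as the sum of the
differences of consecutive partial products, we get
\begin{align*}
\frac{A(-x)-1}\sigma&=\sum_{r=1}^k\frac1{x+y_r}\prod_{i=1}^{r-1}\frac{x+y_i+\sigma}{x+y_i}\\
&=\frac1{x+a_1}\sum_{r=1}^k\ \prod_{i=1}^{r-1}\frac{x+a_i+i\sigma}{x+a_{i+1}+i\sigma}.
\end{align*}
As $a_i\le a_{i+1}$, each ratio in the last product is increasing in $\sigma$. By the second expression in (\ref{eq:H}),
$H$ is decreasing in $\sigma$.

\vspace{2mm}

\noindent{\bf (c)} \ If $\la_k=0$, then $U_k=1$. If $\la_k=\la_{k+1}$, then $U_k=U_{k+1}$.
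So we may assume $\la_k>\la_{k+1}$ and use Proposition \ref{pr:form}(2).

Form $y_r,g_r,A$ with one pair of parameters, and $x_s,h_s,B$ with another pair. We still have $0<x_s<1<y_r$.
By (\ref{eq:pf2}), the double sum in (\ref{eq:U}) equals
$$\sum_rg_rB(y_r)=1-\sum_sh_sA(x_s).$$
We use the left side to vary the second pair, and the right side to vary the first pair. Thus it is enough to prove, for fixed
$0<x<1<y$, that both $B(y)$ and $-A(x)$ are increasing in $q$ and decreasing in $t$.

{\bf Step 1.} Since $b_1=0$, we have two factorizations with positive factors:
$$B(y)=\prod_{s=1}^m\frac{y-x_s/q}{y-x_s}=\frac{y-1}{y-x_m}\prod_{s=1}^{m-1}\frac{y-t^{\,b_{s+1}-b_s}x_s}{y-x_s}.$$
Each $x_s=q^st^{b_s}$ is increasing in both parameters. The function $v\mapsto\frac{y-cv}{y-v}$, $v<y$, is decreasing for $c\ge1$
and increasing for $c\le1$. For fixed $q$, the first factorization shows that $B(y)$ is decreasing in $t$.
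For fixed $t$, the second shows that it is increasing in $q$.

{\bf Step 2.} Since $a_1=0$, we likewise have
$$A(x)=\prod_{r=1}^k\frac{ty_r-x}{y_r-x}=\frac{1-x}{y_k-x}\prod_{r=1}^{k-1}\frac{q^{\,a_r-a_{r+1}}y_r-x}{y_r-x},$$
again with positive factors. Each $y_r=q^{-a_r}t^{-r}$ is decreasing in both parameters. The function
$v\mapsto\frac{cv-x}{v-x}$, $v>x$, is increasing for $c\le1$ and decreasing for $c\ge1$. For fixed $t$, the first factorization
shows that $A(x)$ is decreasing in $q$. For fixed $q$, the second shows that it is increasing in $t$.
\end{proof}

\section{Thoma measures and the classical parameter values}\label{s:appl}

Let $\omega=(\alpha,\beta)$ be a pair of decreasing sequences of non-negative numbers with $\sum_i(\alpha_i+\beta_i)\le1$.
It defines the specialization
$$p_1\mapsto1,\qquad p_j\mapsto\sum_i\alpha_i^j+(-\theta)^{j-1}\sum_i\beta_i^j\quad(j\ge2),$$
and the Jack--Thoma measure $M_n^{\omega,\theta}(\la):=\dim_\theta\la\cdot P_\la(\omega;\theta)$ on $\Y_n$.
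We use the following theorem of \cite{KOO}. Let $\nu$ run through partitions with $|\nu|\to\infty$ such that
$\nu_i/|\nu|\to\alpha_i$ and $\nu_i'/|\nu|\to\beta_i$ for all $i$; such sequences exist for every $\omega$.
Then, for each $\theta>0$, the law of the level $\la^n$ under $\J_{\nu,\theta}$ converges to $M_n^{\omega,\theta}$.

\begin{Theorem}\label{th:thoma}
Let $X\subset\Y_n$ be upward closed.

(a) For every $\omega$, the probability $M_n^{\omega,\theta}(X)$ is increasing in $\theta$.

(b) Every measure $M_n^{\omega,\theta}$ is associated.

(c) For $x\in\mathbb R_{\ge0}^d$, the sum $\sum_{\la\in X}C_\la(x;\theta)$ is increasing in $\theta$ and Schur--convex in $x$.

(d) For the Jack--Plancherel measure, that is for $\omega=0$, the increase in (a) is strict unless $X=\varnothing$ or $X=\Y_n$.
\end{Theorem}

\begin{proof}
One sequence $\nu$ serves for all $\theta$. Apply Corollary \ref{cor:main} to functions of the level $\la^n$ and pass to the limit.
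This gives (a) and (b).

In (c), by symmetry and homogeneity, we may take $x$ to be a decreasing probability vector. Then the sum equals
$M_n^{(x,0),\theta}(X)$, so it is increasing in $\theta$. Suppose that $x$ majorizes another such vector $\tilde x$.
If both are rational, apply Corollary \ref{cor:main}(a) to the partitions $Nx\succeq N\tilde x$, where $N\to\infty$ runs through
common denominators. In general, first move $x$ slightly towards $(1,0,\ldots,0)$ and $\tilde x$ slightly towards
$(\frac1d,\ldots,\frac1d)$. The inequalities between the first $d-1$ partial sums become strict, so they survive rational
approximation. The claim follows by continuity.

For (d), recall from \cite{Kerov} that
\begin{equation}\label{eq:JP}
M_n^{0,\theta}(\la)=\frac{n!\,\theta^n}{\prod_{\square\in\la}(a+\theta l+1)(a+\theta l+\theta)},
\end{equation}
where $a$ and $l$ are the arm and the leg of the box. This measure concentrates on $(1^n)$ as $\theta\to0$, and on $(n)$ as
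$\theta\to\infty$. A proper non-empty $X$ contains $(n)$ but not $(1^n)$. So $M_n^{0,\theta}(X)$ is an increasing non-constant
rational function of $\theta$, hence it is strictly increasing.
\end{proof}

For $\theta=1$, the Schur--convexity in (c) is the theorem of \cite{OW}, and it also follows from \cite{BG}.

We finish with the values of the parameters that have a combinatorial meaning. For a permutation, let $\is$ and $\ds$ be the lengths
of its longest increasing and longest decreasing subsequences.

\begin{Corollary}
Let $\sigma$ be a uniform permutation of $n$ letters, and let $\tau$ be a uniform fixed--point--free involution of $2n$ letters.
Then, for $1\le k<n$,
$$\Prob\big(\is(\tau)\le k\big)<\Prob\big(\is(\sigma)\le k\big)<\Prob\big(\ds(\tau)\le2k\big).$$
\end{Corollary}

\begin{proof}
We use standard properties of the Robinson--Schensted correspondence \cite[Chapter 7]{Stanley}, and write $f^\la$ for the number of
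standard tableaux of shape $\la$. The shape of $\sigma$ has the law $M_n^{0,1}$, and its first row has length $\is(\sigma)$.
The shape of $\tau$ has the form $\la\cup\la=(\la_1,\la_1,\la_2,\la_2,\ldots)$, and occurs with probability $f^{\la\cup\la}/(2n-1)!!$.
By the hook formula and (\ref{eq:JP}), this equals $M_n^{0,2}(\la)=M_n^{0,1/2}(\la')$.
Moreover $\is(\tau)=\la_1$ and $\ds(\tau)=2\la_1'$. Apply Theorem \ref{th:thoma}(d) to $X=\{\la:\la_1>k\}$ at $\theta=\frac12,1,2$.
\end{proof}

\begin{Corollary}
Let $\Lambda_Q\in\Y_n$ be the Jordan type of a uniform strictly upper triangular $n\times n$ matrix over the field with $Q$ elements.

(a) The law of $\Lambda_Q$ is associated, and it increases stochastically with $Q$.

(b) $\Lambda_Q$ is stochastically dominated by the Robinson--Schensted shape of a permutation $\sigma$ of $n$ letters chosen with
probability proportional to $Q^{-\operatorname{maj}(\sigma)}$.
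\end{Corollary}

\begin{proof}
Put $t=1/Q$. Letting $q\to0$ in (\ref{eq:u}), we find that a box is added to column $j$ with probability
$t^{\la_j'}-t^{\la_{j-1}'}$, where $t^{\la_0'}:=0$. By \cite[Theorem 2.3]{Borodin}, this is the rule by which the Jordan type changes
when a uniform last column is appended to the matrix. So $\Lambda_Q$ is distributed as the level $\la^n$ under $\M_{n,0,t}$.

Under $\M_{n,t,t}$ the Macdonald functions are the Schur functions, and all Pieri coefficients equal $1$.
By \cite[Proposition 7.19.11]{Stanley}, the probability of $\la^n=\la$ is then proportional to
$f^\la\sum_Tt^{\operatorname{maj}(T)}$, where $T$ runs over the standard tableaux of shape $\la$.
This is the law of the shape of $\sigma$, since a permutation and its recording tableau have the same descents.
Both parts now follow from Corollary \ref{cor:main}(b) and (c).
\end{proof}

\end{document}
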